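# Value Queries in Combinatorial Agency: Tight Bounds for XOS and Subadditive Rewards

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who hires a team often cannot observe who works, and can evaluate only a few of the exponentially many possible teams. We ask how good a contract she can find for $n$ agents with polynomially many value queries. A constant approximation is known for submodular rewards. For XOS and subadditive rewards, the answer was only known to lie between $\Omega(n^{1/6})$ and $O(n)$. We determine it up to constant factors. First, we show that the optimal ratio is $\Theta((n/\log n)^{2/3})$ for XOS rewards and $\Theta((n^2/\log n)^{1/3})$ for subadditive rewards. Second, we extend both bounds to superpolynomial query budgets. The algorithm is deterministic, and its guarantee holds even against mixed and correlated equilibria. Finally, we show that for subadditive rewards the optimal ratio with demand queries, and the worst-case gain from non-pure equilibria, are both $\Theta(\sqrt n)$.

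## 1. Introduction

We first recall what is known about computing contracts for teams, and then explain how we close the polynomial gaps.

### 1.1 Background: Contracts for Teams

When only a team's joint outcome is observed, each member is tempted to rely on the others (Holmström, 1982). In the combinatorial agency model of Babaioff, Feldman, and Nisan (2006), every agent either works or shirks, and a set function gives the principal's expected reward. An agent works only if he receives a large enough share of the reward, and the required share is inversely proportional to his marginal contribution. The principal therefore wants a valuable team in which every member matters.

Dütting, Ezra, Feldman, and Kesselheim (2023) studied this problem along the hierarchy of submodular, XOS and subadditive rewards. They gave constant approximations for submodular rewards with value queries, and for XOS rewards with the stronger demand queries. For subadditive rewards they proved a lower bound of $\Omega(\sqrt n)$, even with demand queries.

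A demand query is itself a hard optimization problem, so it is natural to ask what can be done without one. Ezra, Feldman, and Schlesinger (2024) proved a lower bound of $\Omega(n^{1/6})$ for XOS rewards with value queries. This is still the bound reported by Dütting, Feldman, and Talgam-Cohen (2026). The best upper bound we know of is $n$, achieved by hiring a single agent. Recent work has resolved neighboring questions, on gross substitutes (Feldman, Schlesinger, & Shani, 2026) and on XOS rewards with many actions per agent (Feldman, Gal-Tzur, Ponitka, & Schlesinger, 2026).

A separate line of work concerns mixed equilibria. Babaioff, Feldman, and Nisan (2010) discovered that the principal can gain from them, and called the gain the *price of purity*. Dütting, Ezra, Feldman, and Kesselheim (2025b) showed that it is bounded by a constant for XOS rewards. For subadditive rewards they placed its worst case between $\Omega(\sqrt n)$ and $O(n)$.

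### 1.2 This Paper: Mixing, Then Purifying

Our results are summarized below. The first three rows allow polynomially many queries.

| Setting | Previous bounds | This paper |
|---|---|---|
| XOS, value queries | $\Omega(n^{1/6})$, $O(n)$ | $\Theta\big((n/\log n)^{2/3}\big)$ |
| Subadditive, value queries | $\Omega(\sqrt n)$, $O(n)$ | $\Theta\big((n^2/\log n)^{1/3}\big)$ |
| Subadditive, value and demand queries | $\Omega(\sqrt n)$, $O(n)$ | $\Theta(\sqrt n)$ |
| Subadditive, gain from non-pure equilibria | $\Omega(\sqrt n)$, $O(n)$ | $\Theta(\sqrt n)$ |

The first two rows are our main result, and both their upper and lower bounds are new (Section 5). In the last two rows we contribute the upper bounds (Section 6).

To compete against non-pure equilibria, we use an observation behind the bounds of Babaioff et al. (2010, Lemmas 5.3 and C.2). Under mixing, an agent's marginal contribution is an average of pure marginal contributions, and his payment is inversely proportional to that average. A mixed profile can thus be compared with a pure team, inside its support, whose members all have large contributions.

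Averaging shows that any profitable equilibrium contains either a good single agent or a valuable group of low cost. The algorithm need not identify that group. It samples from a mixed profile until a team contains the group, and then *purifies* the sample by dismissing agents whose contributions are small. A similar averaging appears in the lower bound. A principal who cannot tell which agents are productive sees only their average contribution, so she gets less from each agent and must also pay each one more (Section 3).

Several tools come from elsewhere. Prices proportional to the square roots of costs, and the Cauchy–Schwarz estimate behind them, are due to Dütting et al. (2023). Hiding an additive clause from value queries is a standard device (Mirrokni, Schapira, & Vondrák, 2008), applied to contracts by Ezra et al. (2024). Other borrowed steps are credited where they appear.

## 2. Model and Preliminaries

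There is a set $N$ of $n\ge2$ agents. Agent $i$ either shirks or works at a known cost $c_i\ge0$. If the team $S$ works, the expected reward is $f(S)$, where $f$ is monotone and $f(\emptyset)=0$. A *contract* gives each agent a share $\alpha_i\ge0$ of the reward. Scaling $f$ and the costs together changes no ratio, so we do not require $f\le1$.

For $i\in S$, let $\Delta_i(S)=f(S)-f(S\setminus\{i\})$. The cheapest contract under which $S$ is a pure Nash equilibrium gives $c_i/\Delta_i(S)$ to each $i\in S$ and nothing to the others. The principal's utility is then

$$u(S)=\Big(1-\sum_{i\in S}\frac{c_i}{\Delta_i(S)}\Big)f(S).$$

Here $0/0=0$, and $u(S)=-\infty$ if some member has positive cost and zero marginal contribution. As in Dütting et al. (2023), an algorithm must output a team. Its *ratio* is at most $\rho$ if, on every instance, its expected utility is at least $OPT/\rho$, where $OPT=\max_S u(S)$.

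We write $f(i)=f(\{i\})$, $r_i=\sqrt{c_i}$, $c(S)=\sum_{i\in S}c_i$ and $r(S)=\sum_{i\in S}r_i$. The best utility from at most one agent is

$$M=\max\Big\{0,\ \max_i\,\big(f(i)-c_i\big)\Big\}.$$

Our upper bounds hold against a larger benchmark. Let $S$ be drawn from a distribution $\mathcal D$, and let $q_i=\Pr[i\in S]$. When $q_i>0$, put $\bar\Delta_i=\mathbb E[\Delta_i(S)\mid i\in S]$.

**Definition 2.1** *A pair $(\alpha,\mathcal D)$ with $\sum_i\alpha_i\le1$ is* **stable** *if $\alpha_i\bar\Delta_i\ge c_i$ whenever $q_i>0$. Its utility is $(1-\sum_i\alpha_i)\,\mathbb E f(S)$. The supremum of this utility over stable pairs is denoted $OPT^*$.*

Stability says that no agent gains by always shirking. This is the dropout-stability of Dütting et al. (2025b). Pure, mixed, correlated and coarse correlated equilibria all satisfy it, so $OPT^*\ge OPT$.

### 2.1 Reward Functions and Queries

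A reward function is *subadditive* if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$. It is *XOS* if it is a maximum of nonnegative additive functions. Every XOS function is subadditive and satisfies

$$\sum_{i\in S}\Delta_i(S)\le f(S).\tag{1}$$

Indeed, if the additive function $a$ attains the maximum at $S$, then $\Delta_i(S)\le a_i$ for each $i\in S$.

A *value query* returns $f(S)$ for a given $S$. A *demand query* returns a set maximizing $f(S)-\sum_{i\in S}p_i$ for given prices $p$.

The next lemma, proved in Appendix A, contains everything the value-query algorithm needs to know about equilibria.

**Lemma 2.2 (Averaging lemma)** *Let $f$ be subadditive and let $(\alpha,\mathcal D)$ be stable with utility $U$. Put $N'=\{i:q_i>0,\ \alpha_i\le1/2\}$, $S'=S\cap N'$ for $S\sim\mathcal D$, and $V=\mathbb E f(S')$. Then:*

1. *$U\le M+V$.*
2. *$f(i)\le2M$ for every $i\in N'$, and $c(N')\le2M$.*
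3. *If $f$ is XOS, then $(\mathbb E\,r(S'))^2\le M+V$.*

## 3. Example: A Hidden Team Beats Every Visible One!

The following instance shows where the exponent $2/3$ comes from.

**Example 3.1** *There are $10^9$ agents, each with cost $1/(2\cdot10^6)$. A team $T$ of $10^6$ agents is chosen uniformly at random. For nonempty $S$, let*

$$f(S)=\max\{100,\ 0.006\,|S|,\ |S\cap T|\}.$$

*Each member of $T$ has marginal contribution $1$ in $T$. The shares sum to $1/2$, and $u(T)=500{,}000$.*

*A fixed query is affected by the third term with probability at most $2^{-100}$ (see Appendix B.2). Without that term, a member of a team of two or more contributes at most $0.006$, and needs a share of at least $1/12{,}000$. A profitable team thus has fewer than $12{,}000$ members, and its reward is only $100$.*

If effort were observable, this instance would be easy: hiring everyone gives the maximum reward, $6\cdot10^6$, at a total cost of $500$.

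More generally, suppose that a fraction $p$ of the agents is productive. Ignoring constants and logarithms, the hidden team earns $pn$. A visible team has average marginal contribution $p$, so the principal can afford only $p^2n$ members and earns $p^3n$. This equals the value of a single agent when $p=n^{-1/3}$, and the ratio is then $n^{2/3}$. Section 5 makes this precise and shows that no instance is substantially worse.

## 4. When Can a Team Be Purified?

A team drawn from a mixed profile may be impossible to motivate, since one redundant member can make the payment infinite. The following condition guarantees that it has a good subteam. It uses the square-root prices of Dütting et al. (2023), and requires only monotonicity of $f$.

To *purify* a team $R$, set $F=f(R)$ and start from $S=R$. While some $i\in S$ has $\Delta_i(S)^2<c_iF$, remove that agent. This takes $O(n^2)$ value queries.

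**Lemma 4.1** *If $f(R)>0$ and $f(R)\ge4\,r(R)^2$, then purifying $R$ yields a team $S$ with $u(S)\ge f(R)/4$.*

*Proof:* Removing agent $i$ lowers the reward by less than $r_i\sqrt F$. The total loss is at most $r(R)\sqrt F\le F/2$, so $f(S)\ge F/2$. Every remaining agent has $\Delta_i(S)\ge r_i\sqrt F$, so his share is at most $r_i/\sqrt F$. The shares sum to at most $r(R)/\sqrt F\le1/2$. □

## 5. Quantifying the Power of Value Queries

We present the algorithm first and the matching lower bound afterwards. Throughout, the integer $\ell\in\{1,\dots,n\}$ controls the number of queries.

### 5.1 The Upper Bound

Number the agents so that $c_1\le\dots\le c_n$. An *interval* is a set of consecutively numbered agents. Let $r_\ell(G)$ be the sum of the $\ell$ largest values $r_i$ with $i\in G$, or of all of them if $|G|<\ell$. By Cauchy–Schwarz,

$$r_\ell(G)^2\le\min\{r(G)^2,\ \ell\,c(G)\}.\tag{2}$$

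**The algorithm** builds a list of teams from the costs alone and purifies each of them. It returns the best among the purified teams, the singletons and the empty team.

The list should contain a cheap superset of an unknown valuable group $G$. Mixing provides one. For each interval $J$, with last agent $j$, and each $\theta\in\{2^{-s}r_j: s=0,\dots,\lceil\log_2\ell\rceil\}$, let the agents of $J$ work independently with probabilities

$$q_i=\begin{cases}1&\text{if }r_i\le\theta,\\ \theta/r_i&\text{otherwise.}\end{cases}$$

All other agents shirk. The *random list* consists of $2^{\ell+1}$ independent samples from each of these profiles.

**Lemma 5.1** *Let $G\ne\emptyset$ lie in an interval of at most $d\ell$ agents, where $d$ is a positive integer. With probability at least $1/2$, the random list contains a team $R\supseteq G$ with $r(R)\le6d\,r_\ell(G)$.*

*Proof:* Let $J$ be the smallest interval containing $G$, and let $x=r_\ell(G)$. The last agent $j$ of $J$ is in $G$, so $r_j\le x\le\ell r_j$. If $x=0$, every sample for $J$ equals $J$, and $r(J)=0$. Otherwise, one of the thresholds satisfies $x/\ell\le\theta\le2x/\ell$. Consider a sample $R$ for this threshold.

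The set $H=\{i\in G:r_i>\theta\}$ has fewer than $\ell$ members, since otherwise $x>\ell\theta$. Hence $r(H)\le x$. Using $z\le2^z$,

$$\Pr[G\subseteq R]=\prod_{i\in H}\frac{\theta}{r_i}\ge2^{-r(H)/\theta}\ge2^{-\ell}.$$

Since $q_ir_i\le\theta$ for all $i\in J$, we have $\mathbb E[r(R)\mid G\subseteq R]\le x+d\ell\theta\le3dx$. By Markov's inequality, one sample has both required properties with probability at least $2^{-\ell-1}$. All the samples fail with probability at most $1/e$. □

The randomness can be removed by letting agents of similar cost act together. Split each interval $J$ into at most $\ell$ consecutive blocks, each of size at most $\lceil|J|/\ell\rceil$. The *deterministic list* contains, for every $J$, every union of its blocks. It has at most $n^22^\ell$ teams. This combines the enumeration of unions of blocks (see Halldórsson, 2000) with the linear grouping of Fernandez de la Vega and Lueker (1981).

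**Lemma 5.2** *For $G$ and $d$ as in Lemma 5.1, the deterministic list contains a team $R\supseteq G$ with $r(R)\le2d\,r_\ell(G)$.*

*Proof:* Let $J$ be the smallest interval containing $G$. Its blocks have size at most $d$. Let $B_1,\dots,B_s$ be the blocks that meet $G$, in increasing order, and let $R$ be their union. Let $g_a$ be the last agent of $G\cap B_a$.

For $a<s$, every $i\in B_a$ has $r_i\le r_{g_{a+1}}$. Every $i\in B_s$ has $r_i\le r_{g_s}$, because $g_s$ is the last agent of $J$. As $s\le\ell$,

$$r(R)\le d\Big(\sum_{a=2}^s r_{g_a}+r_{g_s}\Big)\le2d\,r_\ell(G).\qquad\square$$

In Appendix B.1 we use the averaging lemma to show that a suitable group $G$ exists, which gives the following theorem.

**Theorem 5.3** *With the deterministic list, the algorithm makes $O(n^42^\ell)$ value queries and runs in $2^\ell$ times polynomial time. Its utility is at least $OPT^*/\rho$, where:*

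1. *$\rho=O((n/\ell)^{2/3})$ if $f$ is XOS.*
2. *$\rho=O((n^2/\ell)^{1/3})$ if $f$ is subadditive and $\ell\le\sqrt n$.*

### 5.2 The Lower Bound

Both guarantees are tight, even for randomized algorithms, identical costs, and the smaller benchmark $OPT$. The XOS instance follows Example 3.1. For subadditive rewards we add a jump at the hidden team, adapted from Dütting et al. (2023). The jump raises the hidden team's marginal contributions, which lets us raise the costs and makes visible teams even less affordable. The proof is in Appendix B.2.

**Theorem 5.4** *Let $\ell\ge\log_2n$. Every randomized algorithm that makes at most $2^\ell$ value queries has ratio:*

1. *$\Omega((n/\ell)^{2/3})$ on XOS rewards.*
2. *$\Omega((n^2/\ell)^{1/3})$ on subadditive rewards, if $\ell\le\sqrt n$.*

The constants in both theorems are absolute. In particular, a constant ratio for XOS rewards requires $2^{\Omega(n)}$ value queries. Taking $\ell=\Theta(\log n)$ gives our main result.

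**Corollary 5.5** *With polynomially many value queries, the optimal ratio is $\Theta((n/\log n)^{2/3})$ for XOS rewards and $\Theta((n^2/\log n)^{1/3})$ for subadditive rewards, with constants depending on the degree of the polynomial. One deterministic polynomial-time algorithm attains both bounds.*

## 6. Demand Queries and the Price of Purity

With demand queries we can treat the more general model of Dütting, Ezra, Feldman, and Kesselheim (2025a). Each agent $i$ chooses a subset $S_i$ of his own finite set of actions $A_i$, and these sets are disjoint. Costs are nonnegative and additive, and $f$ is defined on sets of actions. A distribution over $S=\bigcup_iS_i$ is a *coarse correlated equilibrium* of $\alpha$ if, for every $i$ and $T\subseteq A_i$,

$$\alpha_i\,\mathbb E f(S)-\mathbb E\,c(S_i)\ \ge\ \alpha_i\,\mathbb E f\big((S\setminus S_i)\cup T\big)-c(T).\tag{3}$$

**Theorem 6.1** *For subadditive rewards, some contract has a pure Nash equilibrium whose utility to the principal is within a factor $80\lceil\sqrt n\rceil$ of every coarse correlated equilibrium of every contract. A contract and pure equilibrium within a factor $160\lceil\sqrt n\rceil$ can be computed in polynomial time with value and demand queries.*

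The proof is in Appendix C. Two known results, both for subadditive rewards with binary actions, show that the theorem is tight. The best mixed Nash equilibrium can yield $\Omega(\sqrt n)$ times the utility of the best pure one (Dütting et al., 2025b). Any algorithm with polynomially many value and demand queries has ratio $\Omega(\sqrt n)$ (Dütting et al., 2023).

**Corollary 6.2** *For subadditive rewards, the worst-case gain from mixed, correlated or coarse correlated equilibria is $\Theta(\sqrt n)$. So is the optimal ratio with polynomially many value and demand queries.*

Theorem 5.4 relies on the standard requirement that the principal name the team. If she only had to post payments, and the agents then found her best equilibrium themselves, $n$ value queries would give ratio $O(\sqrt n)$ for binary actions (see the end of Appendix C).

## 7. Conclusions and Open Problems

We determined how well value queries can approximate the optimal team contract for XOS and subadditive rewards. The two classes differ only by a factor $(\log n)^{1/3}$, although with demand queries they differ by a factor $\sqrt n$. In each case, competing against mixed and correlated equilibria leaves the order of the optimal ratio unchanged.

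Some questions remain. Our lower bounds concern queries, and it would be interesting to obtain the exponent $2/3$ under a standard complexity assumption for rewards given by circuits. We have not optimized the constants. One may also ask for the tight value-query ratio when the principal divides the agents among several projects.

## Appendix A. The Averaging Lemma

**Lemma 2.2** *(1) $U\le M+V$. (2) $f(i)\le2M$ on $N'$, and $c(N')\le2M$. (3) For XOS rewards, $(\mathbb E\,r(S'))^2\le M+V$.*

*Proof:* By subadditivity, every pure marginal contribution of $i$ is at most $f(i)$, and hence so is the average $\bar\Delta_i$. Stability gives

$$c_i\le\alpha_if(i)\qquad\text{whenever }q_i>0.\tag{4}$$

For $i\in N'$ this yields $M\ge f(i)-c_i\ge f(i)/2$. Summing (4) over $N'$ then gives $c(N')\le2M$, which proves part 2.

Let $\lambda=\max\{\sum_{i\in N'}\alpha_i,\ 1-\sum_{i\in N}\alpha_i\}$. We claim that

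$$\lambda\,\mathbb E f(S)\le M+V.\tag{5}$$

At most one agent $j$ has $q_j>0$ and $\alpha_j>1/2$. If there is none, then $S=S'$ with probability one, and (5) holds because $\lambda\le1$. Otherwise $\lambda\le1-\alpha_j$, and subadditivity and (4) give

$$\lambda\,\mathbb E f(S)\le(1-\alpha_j)\big(f(j)+V\big)\le f(j)-c_j+V\le M+V.$$

This proves (5), and part 1 follows.

For part 3, apply stability, Cauchy–Schwarz, (1) and (5), in that order:

$$\begin{aligned}
(\mathbb E\,r(S'))^2&\le\Big(\sum_{i\in N'}q_i\sqrt{\alpha_i\bar\Delta_i}\Big)^2
\le\Big(\sum_{i\in N'}q_i\alpha_i\Big)\Big(\sum_{i\in N'}q_i\bar\Delta_i\Big)\\
&\le\lambda\,\mathbb E\sum_{i\in S}\Delta_i(S)\le\lambda\,\mathbb E f(S)\le M+V.\qquad\square
\end{aligned}$$

## Appendix B. Quantifying the Power of Value Queries

### B.1 The Upper Bound

We keep the notation of Lemma 2.2, and first extract a valuable group of small weight.

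**Lemma B.1** *Partition $N$ into at most $m$ intervals. Suppose that $V>0$ and $M\le V/(4m)$. For any nonnegative additive weight $w$, some set $G$ inside one interval satisfies*

$$f(G)\ge\frac V{2m}\qquad\text{and}\qquad w(G)\le\frac{2\,\mathbb E\,w(S')}{m}.$$

*Proof:* Let $L=V/(2m)$. By Lemma 2.2, $f(i)\le2M\le L$ for each $i\in N'$.

Fix a realization of $S'$. In each interval, scan the members of $S'$ and add them to a current group. Close the group as soon as its reward reaches $L$, and start a new one. By subadditivity, a closed group has reward in $[L,2L]$. Each interval leaves a remainder of reward less than $L$.

If $K$ groups are closed in total, subadditivity gives $f(S')\le2LK+mL$. Taking expectations,

$$\mathbb E K\ge\frac{V-mL}{2L}=\frac m2.$$

Let $G$ be a closed group of minimum weight over all realizations. The groups of one realization are disjoint, so $K\,w(G)\le w(S')$. Taking expectations again proves the claim. □

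**Theorem 5.3** *The algorithm approximates $OPT^*$ within $O((n/\ell)^{2/3})$ for XOS rewards, and within $O((n^2/\ell)^{1/3})$ for subadditive rewards when $\ell\le\sqrt n$. It makes $O(n^42^\ell)$ value queries.*

*Proof:* There are at most $n^22^\ell$ teams on the list. Purifying and evaluating one takes $O(n^2)$ queries and polynomial time. No square roots need to be computed.

Let $\kappa=8$ in the XOS case and $\kappa=\ell$ in the subadditive case. Set

$$d=\Big\lceil\Big(\frac n{\kappa\ell}\Big)^{1/3}\Big\rceil,\qquad m=288\,\kappa d^2.$$

Since $md\ell\ge n$, we can partition $N$ into at most $m$ intervals of size at most $d\ell$.

Fix a stable pair, and let $ALG\ge M\ge0$ be the algorithm's utility. We show that $ALG\ge V/(8m)$. This is immediate if $V=0$ or $M>V/(4m)$, so assume that Lemma B.1 applies.

- For XOS rewards, use $w=r$. Lemma 2.2 gives $(\mathbb E\,r(S'))^2\le2V$, so $r(G)^2\le8V/m^2$.
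- For subadditive rewards, use $w=c$. Lemma 2.2 gives $\mathbb E\,c(S')\le2M\le V/(2m)$, so $c(G)\le V/m^2$.

In both cases, (2) gives $r_\ell(G)^2\le\kappa V/m^2$. By Lemma 5.2, the list contains a team $R\supseteq G$ with $r(R)\le6d\,r_\ell(G)$. (We use the constant $6$ so that the argument also applies to the random list.) Then

$$4\,r(R)^2\le\frac{144\,d^2\kappa V}{m^2}=\frac V{2m}\le f(G)\le f(R).$$

Lemma 4.1 gives $ALG\ge f(R)/4\ge V/(8m)$.

Consequently $U\le M+V\le(8m+1)\,ALG$ for every stable pair. Finally,

$$m=O\big(\kappa+\kappa^{1/3}(n/\ell)^{2/3}\big).$$

For $\kappa=8$ and $\ell\le n$, this is $O((n/\ell)^{2/3})$. For $\kappa=\ell\le\sqrt n$, it is $O((n^2/\ell)^{1/3})$. □

### B.2 The Lower Bound

**Theorem 5.4** *For $\ell\ge\log_2 n$, any algorithm with at most $2^\ell$ value queries has ratio $\Omega((n/\ell)^{2/3})$ on XOS rewards. If $\ell\le\sqrt n$, it has ratio $\Omega((n^2/\ell)^{1/3})$ on subadditive rewards.*

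*Proof:* Let $h=3\ell$, and set

$$(b,y)=\begin{cases}\big(0,\ (n^2\ell)^{1/3}\big)&\text{in the XOS case,}\\ \big(h,\ (n\ell)^{2/3}\big)&\text{in the subadditive case.}\end{cases}$$

In both cases $y\le n$, and we must prove a ratio of $\Omega(y/\ell)$. Let $k=\lfloor y/12\rfloor$. If $k\le h$, then $y/\ell<48$ and the claim is trivial. So assume that $k>h$, and put

$$\beta=\frac{6k}n\le\frac12,\qquad c_i=c=\frac{2b+1}{2k}\quad\text{for all }i.$$

*The instances.* For a set $T$ of size $k$, define $f_T(\emptyset)=0$ and, for nonempty $S$,

$$f_T(S)=\max\{h,\ \beta|S|,\ |S\cap T|\}+b\,e_T(S),$$

where

$$e_T(S)=\begin{cases}2&\text{if }|S|<k,\\3&\text{if }|S|=k\text{ and }S\ne T,\\4&\text{if }S=T\text{ or }|S|>k.\end{cases}$$

The maximum is XOS, since its first term equals $\max_i h\cdot\mathbf 1[i\in S]$. The function $e_T$, extended by $e_T(\emptyset)=0$, is monotone. It is subadditive because its values on nonempty sets lie in $[2,4]$. Thus $f_T$ is monotone and subadditive, and it is XOS when $b=0$.

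Define $f_0$ in the same way, but omit the term $|S\cap T|$ and use the multiplier $3$ for all sets of size $k$. It belongs to the same class and does not depend on $T$.

*The hidden team is good.* We have $f_T(T)=k+4b$. Since $k-1\ge h$, we have $f_T(T\setminus\{i\})=k-1+2b$ for each $i\in T$. Every member therefore contributes $2b+1$, and the shares sum to $1/2$. Hence $OPT\ge k/2$ under $f_T$.

*Every team has utility at most $5h$ under $f_0$.* Suppose that $S$ has positive utility, so that its shares sum to less than $1$. If $|S|\in\{k,k+1\}$, each marginal contribution is at most $b+\beta\le b+1/2=kc$. The shares would then sum to at least $1$, so this case is impossible.

For any other size $|S|\ge2$, each marginal contribution is at most $\beta$. Hence $|S|<\beta/c$, and

$$\beta|S|<\frac{\beta^2}{c}=\frac{72k^3}{n^2(2b+1)}\le\frac{y^3}{24\,n^2(2b+1)}\le h.$$

The inequality $\beta|S|\le h$ also holds when $|S|=1$. Thus $u(S)\le f_0(S)\le h+4b\le5h$.

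*Queries rarely distinguish the instances.* Choose $T$ uniformly among the sets of size $k$, and fix $S$. If $f_T(S)\ne f_0(S)$, then $|S\cap T|>\max\{h,\beta|S|\}$. This includes the case $S=T$, since $k>h$ and $\beta<1$.

Let $x$ be the least integer exceeding $\max\{h,\beta|S|\}$. Any $x$ given agents all belong to $T$ with probability at most $(k/n)^x$. Therefore

$$\Pr[f_T(S)\ne f_0(S)]\le\binom{|S|}x\Big(\frac kn\Big)^x\le\Big(\frac{e\,|S|\,k}{xn}\Big)^x\le\Big(\frac e6\Big)^x\le2^{-h}.$$

*Conclusion.* Fix the algorithm's random choices and run it on $f_0$. Consider its queries, its output $S$, and the sets $S\setminus\{i\}$ for $i\in S$. These are at most $2^\ell+n+1\le3\cdot2^\ell$ sets, all independent of $T$.

If $f_T$ and $f_0$ agree on all of them, the algorithm outputs the same team on $f_T$, with the same utility. Otherwise its utility is at most $f_T(N)=6k+4b\le10k\le n$. Its expected utility is thus at most

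$$5h+3\cdot2^\ell\cdot2^{-3\ell}\cdot n\le6h.$$

This bound survives averaging over the algorithm's random choices, so it holds for some fixed $T$. On that instance the ratio is at least $k/(12h)$. Since $k\ge y/24$, this is at least $y/(864\,\ell)$. □

## Appendix C. Demand Queries and the Price of Purity

We use one published algorithm. For a single agent with a monotone reward function and additive costs, the optimal contract admits an FPTAS with value and demand queries (Dütting et al., 2025a). We also use the observation that a fixed contract induces a potential game (Deo-Campo Vuong, Dughmi, Patel, & Prasad, 2024; Dütting et al., 2025a). Comparing a potential maximizer with an equilibrium distribution, and treating one highly paid agent separately, follows Dütting et al. (2025b).

**Theorem 6.1** *For subadditive rewards, a pure equilibrium within a factor $80\lceil\sqrt n\rceil$ of every coarse correlated equilibrium exists. One within twice that factor can be computed in polynomial time with value and demand queries.*

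*Proof:* Let $M$ now be the best utility from paying one agent, who best responds while the others take no action. This is a pure equilibrium, since an unpaid agent cannot gain by acting.

Fix a contract $\alpha$ and a coarse correlated equilibrium with utility $U>0$, so that $\sum_i\alpha_i<1$. Let $F_i=\mathbb E f(S_i)$. Let $S'$ be the union of the sets $S_i$ with $\alpha_i\le1/2$, and let $V=\mathbb E f(S')$.

*Agents with small shares have low total cost.* Taking $T=\emptyset$ in (3) and using subadditivity gives $\mathbb E\,c(S_i)\le\alpha_iF_i$. Suppose that $\alpha_i\le1/2$, and let $T$ be a best response of $i$ when he works alone for a share of $3/4$. Then

$$\tfrac34f(T)\ge\tfrac34f(T)-c(T)\ge\tfrac34F_i-\mathbb E\,c(S_i)\ge\tfrac14F_i.$$

Hence $M\ge f(T)/4\ge F_i/12$. Summing $\mathbb E\,c(S_i)\le12M\alpha_i$ over these agents gives

$$\mathbb E\,c(S')\le12M.\tag{6}$$

*An agent with a large share adds little.* We claim that

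$$U\le2M+3V.\tag{7}$$

If no share exceeds $1/2$, then $U\le V$. Otherwise exactly one agent $j$ has $\alpha_j>1/2$. Let $a=(1+\alpha_j)/2$, and let $T$ be his best response when he works alone for the share $a$. Then

$$af(T)-c(T)\ge aF_j-\mathbb E\,c(S_j).$$

By (3), subadditivity and monotonicity,

$$\alpha_j(F_j+V)-\mathbb E\,c(S_j)\ge\alpha_jf(T)-c(T).$$

Add these inequalities and use $a-\alpha_j=1-a=(1-\alpha_j)/2$. This gives

$$M\ge(1-a)f(T)\ge\tfrac12(1-\alpha_j)F_j-V.$$

Since $U\le(1-\alpha_j)F_j+V$, inequality (7) follows.

*Paying one block of agents.* Let $k=\lceil\sqrt n\rceil$. Partition the agents into $k$ possibly empty blocks of size at most $k$. For a block $I$, let $A_I=\bigcup_{i\in I}A_i$, and let $T_I$ maximize $f(T)-2k\,c(T)$ over $T\subseteq A_I$. One demand query finds $T_I$, with prohibitive prices on all other actions.

Give each agent in $I$ the share $1/(2k)$, and give the others nothing. A unilateral deviation inside $I$ changes the deviator's utility by $1/(2k)$ times the change in $f(T)-2k\,c(T)$. Thus $T_I$ is a pure equilibrium, and the principal earns at least $f(T_I)/2$.

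Let $M'$ be her average utility over the $k$ blocks. By the choice of $T_I$, subadditivity and (6),

$$2kM'\ge\sum_If(T_I)\ge\sum_I\mathbb E\big[f(S'\cap A_I)-2k\,c(S'\cap A_I)\big]\ge V-24kM.$$

Together with (7), this yields

$$U\le2M+72kM+6kM'\le80k\max\{M,M'\}.$$

Neither $M$ nor $M'$ depends on the equilibrium we fixed. The best block earns at least $M'$, and the single-agent FPTAS, run for each agent, finds a contract that earns at least $M/2$. This proves both claims. □

For binary actions, the best single-agent contract is found with $n$ value queries, and the payments to a random block need no queries. Choosing between these two contracts by a fair coin gives expected utility at least $(M+M')/2$ at the best equilibrium. This justifies the remark at the end of Section 6.
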